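\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumerate,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\PPp}{\mathsf{P}^+}
\newcommand{\PPs}{\mathsf{P}}
\newcommand{\PPm}{\mathsf{P}^-}

\title{Pathwise-random trees and compactness principles:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barmpalias and Wang proved that:
(a) weakly 2-random reals compute no perfect tree whose paths are all
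Martin-L\"of random;
(b) some perfect tree of random paths computes no positive tree of finite
randomness deficiency; and
(c) some positive perfect tree of random paths computes no completion of
Peano arithmetic.
We give short proofs of these theorems in their general forms, and recover the
resulting separations below weak K\"onig's lemma.
The first theorem comes from a search and a majority vote, with no construction
in stages. The other two come from a single compactness lemma, with no use of
Lebesgue density or of basis theorems.
\end{abstract}

\section{Introduction}
A closed set of positive measure has perfect subsets, and even perfect subsets
of positive measure. Chong, Li, Wang and Yang \cite{CLWY} asked how hard it is
to compute them. Barmpalias and Wang \cite{BW} answered with three theorems on
trees of random reals, each proved with its own machinery. The aim of this note
is to:
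\begin{itemize}
\item derive all three theorems from two short lemmas
(Lemmas \ref{vote} and \ref{dich});
\item obtain from them the models of second-order arithmetic of \cite{BW}.
\end{itemize}
The statements in this introduction are due to Barmpalias and Wang. Our
contribution is in the proofs, which use no result from \cite{BW}.

Write $K$ for prefix-free complexity and $\mu$ for the uniform measure on the
space $2^\omega$ of \emph{reals}. A string $\sigma$ has \emph{deficiency}
$|\sigma|-K(\sigma)$. For a set of strings we take the supremum over its members,
and for a real or a family of reals, the supremum over all prefixes. The
\emph{random} reals, in the sense of Martin-L\"of, are those of finite deficiency.
The \emph{width} of a set $V$ of strings is $n\mapsto|V\cap 2^n|$.

A \emph{tree} is a nonempty set of binary strings closed under prefixes, and
$[T]$ is the set of infinite paths of $T$. We call $T$
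\begin{itemize}
\item \emph{pruned} if it has no dead ends;
\item \emph{perfect} if each of its nodes has two incomparable extensions in $T$;
\item \emph{positive} if $\mu([T])>0$;
\item \emph{pathwise-random} if each member of $[T]$ is random.
\end{itemize}

\subsection{The results on pathwise-random trees}
The first theorem limits what a random oracle can produce. By an \emph{array} we
mean an infinite sequence of pairwise distinct reals.

\begin{thm}[{\cite[Theorem 1.2]{BW}}]\label{A}
A weakly 2-random real computes
\begin{enumerate}[(a)]
\item no array of finite deficiency;
\item no perfect pathwise-random tree.
\end{enumerate}
\end{thm}

\begin{coro}\label{Acor}
Every computable measure on the space of pruned trees gives measure zero to the
perfect pathwise-random trees, and to the trees of unbounded width and finite
deficiency.
\end{coro}

The second theorem separates perfect trees from positive ones.

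\begin{defi}
A set $V$ of strings is \emph{super-fat} if
$\liminf_k 2^{-k}\,|V\cap 2^k|>0$.\footnote{One may instead demand the lower
bound at every length. This does not change Theorem \ref{B}, as finitely many
strings of $P$ can be added to a c.e.\ set.}
\end{defi}

\begin{thm}[{\cite[Theorem 1.6]{BW}}]\label{B}
Let $z$ be a real and $P$ a positive tree, none of whose super-fat subsets is
$z$-c.e. Then each positive tree has a perfect subtree $G$ such that none of the
super-fat subsets of $P$ is $(z\oplus G)$-c.e.
\end{thm}

\begin{coro}\label{Bcor}
Some perfect tree $G$ of finite deficiency has the property that no $G$-c.e.\ set
of finite deficiency is super-fat. Hence $G$ computes no positive tree of finite
deficiency.
\end{coro}

The third theorem shows that positive subtrees can be weak too. A real is
\emph{PA} if it computes a complete consistent extension of Peano arithmetic.

\begin{thm}[{\cite[Theorem 1.8]{BW}}]\label{C}
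If $y$ is not computable, then each positive tree has a positive perfect subtree
that is not PA and does not compute $y$. In particular, some positive perfect
pathwise-random tree is not PA.
\end{thm}

\subsection{The results on compactness principles}
Weak K\"onig's lemma, $\WKL$, says that infinite trees have paths. Four of its
consequences over $\RCA_0$ are listed in Table \ref{tab}, from the strongest to
the weakest.

\begin{table}[ht]
\centering
\begin{tabular}{rl}
\toprule
Principle & Object asserted to exist, given a positive tree $T$\\
\midrule
$\PPp$ & a positive perfect subtree of $T$\\
$\PPs$ & a perfect subtree of $T$\\
$\PPm$ & an array of paths of $T$\\
$\WWKL$ & a path of $T$\\
\bottomrule
\end{tabular}
\caption{Four principles about positive trees.}\label{tab}
\end{table}

\begin{thm}[{\cite[Theorem 1.9]{BW}}]\label{M}
There are $\omega$-models of $\RCA_0$ satisfying
\[
\textup{(a)}\ \ \WWKL+\neg\PPm,\qquad
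\textup{(b)}\ \ \PPs+\neg\PPp,\qquad
\textup{(c)}\ \ \PPp+\neg\WKL.
\]
\end{thm}

\subsection{Earlier proofs and what is new}
\textbf{Random oracles.}
Hirschfeldt, Jockusch and Schupp \cite[\S7]{HJS} obtained Theorem \ref{A}(b) for
2-random reals. The proof of Theorem \ref{A} in \cite{BW} enumerates a
Martin-L\"of test in stages, guided by weighted hypergraphs. Barmpalias and Zhang
\cite[Lemma 2.4]{BZ} later gave a shorter construction, which builds a
prefix-free machine through the recursion theorem and bounds the probability of
each output string. With difference tests, they extended the result to all
Turing incomplete random reals. We do not reprove that extension.

The constructions in \cite{BW,BZ} have to keep reacting as further oracles
produce output. In \S\ref{secA} we avoid this by searching once for a small set
of strings that meets the output of a \emph{majority} of the oracles. Two known
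ideas are combined here. The majority vote is that of Sacks \cite{Sacks}. Small
hitting sets are found by random choice in Epstein \cite[Lemma 1]{Ep}, and related
covering arguments appear in \cite{BP,HJS}.

\textbf{Forcing with positive trees.}
Forcing with a finite stem and a positive tree, and quantifying over all large
trees to get a $\Sigma^0_1$ question, go back to \cite[Theorem 2.5]{CLWY}. As
reported there, Patey combined this with ideas of Liu \cite{Liu} to avoid PA
degrees with a perfect subtree. We use these ideas, including the intersection of
two trees that exclude opposite outputs. The set $D$ of Lemma \ref{dich}
corresponds to the strings of large hitting cost in \cite[\S3]{BW}, and the
averaging in Lemma \ref{stepB} is a short form of the counting done there. The
simplification comes from three changes.
\begin{itemize}
\item We compare trees with one clopen neighbourhood of the current tree, rather
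than measuring their density above each leaf. This removes Lebesgue density,
robust extensions and the regularity lemma for hitting costs. It also lets one
lemma serve both theorems.
\item For Theorem \ref{C}, a condition is just a tree and one rational number.
Raising the number fixes any desired level of the tree. So the stems, the lower
density functions, and the condensation and branching lemmas of \cite[\S4]{BW}
are not needed.
\item Cone avoidance and PA avoidance become one requirement, on extensions of
partial functions. This removes the cone avoidance basis theorem.
\end{itemize}
Greenberg, Miller and Nies \cite[\S5]{GMN} independently proved the last sentence
of Theorem \ref{C}, with a tree of positive measure above each of its nodes. Our
proof gives this form as well. Jumps of perfect subtrees are the subject of a
recent preprint of Wang \cite{Wang}; its text was not available to us, and the
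comparisons above do not cover it.

\subsection{Preliminaries on randomness and trees}
The following standard facts can be found in \cite{DH}. A real is \emph{weakly
2-random} if it lies in no $\mu$-null $\Pi^0_2$ class; equivalently, it is random
and forms a minimal pair with $\emptyset'$. A real is PA exactly when it computes
a total binary extension of the partial function
\[
\delta(n):=1-\varphi_n(n),\qquad\text{defined when }\varphi_n(n)\downarrow\in\{0,1\}.
\]
No such extension is computable.

Let $R$ be the tree of strings all of whose prefixes have deficiency at most $1$.
Kraft's inequality gives $\mu([R])\geq 1/2$. As $[R]$ is a $\Pi^0_1$ class, we can
fix a computable tree $Q$ with $[Q]=[R]$.

Write $\cyl{\sigma}$ for the set of reals extending $\sigma$, and $\cyl{E}$ for
the union of these over $\sigma\in E$. A tree $T$ is \emph{strongly positive} if
$\mu([T]\cap\cyl{\sigma})>0$ for all $\sigma\in T$. Such a tree is perfect, since
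points are null. Each positive tree $T$ has the strongly positive subtree
\[
T^\circ:=\{\sigma:\mu([T]\cap\cyl{\sigma})>0\},
\qquad\text{and}\qquad \mu([T^\circ])=\mu([T]).
\]
A \emph{level of height $\ell$} is a nonempty subset of $2^\ell$. For a level
$E\subseteq T$, let $T|E$ consist of the nodes of $T$ comparable with a member of
$E$. Then $[T|E]=[T]\cap\cyl{E}$. If $T$ is perfect or strongly positive, so is
$T|E$.

The $\omega$-models of $\RCA_0$ are the Turing ideals. Two of our models come
from the usual iteration. Let $\mathcal C$ be a class of reals that contains
$\emptyset$ and is closed downward under $\leq_T$. Then:
\begin{equation}\label{iter}
\parbox{0.84\textwidth}{if for each $z\in\mathcal C$ every positive tree has a
perfect subtree $G$ with $z\oplus G\in\mathcal C$, then $\mathcal C$ contains an
$\omega$-model of $\PPs$; likewise for positive perfect subtrees and $\PPp$.}
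\end{equation}
Indeed, let $z_0=\emptyset$. At step $s=\langle i,e\rangle\geq i$, if the $e$th
functional with oracle $z_i$ computes a positive tree, let
$z_{s+1}=z_s\oplus G\in\mathcal C$ for a suitable subtree $G$ of it. Otherwise let
$z_{s+1}=z_s$. The ideal generated by the $z_s$ is the model.

\textbf{Notation.}
An \emph{operator} $W$ is an oracle machine that enumerates a set $W^x$ from each
oracle $x$. Strings, pairs and trees are coded in the usual way, and $2^n$ also
denotes the set of $n$-bit strings.

\section{Random oracles and wide trees: proof of Theorem \ref{A}}\label{secA}

\subsection{A majority vote}
A small random set of strings is likely to meet any wide set. Once such a set
exists it can be found by a search, and this makes its members compressible.

\begin{lem}\label{vote}
Let $\nu$ be a computable probability measure on $2^\omega$. For each operator
$W$ and each $c$, the following class is $\nu$-null:
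\[
\mathcal B:=\{x: W^x\text{ has deficiency at most $c$, and }
\textstyle\lim_n|W^x\cap 2^n|=\infty\}.
\]
\end{lem}
\begin{proof}
Otherwise, cover $\mathcal B$ by disjoint cylinders of total measure less than
$2\nu(\mathcal B)$. It fills more than half of one of them. Conditioning $\nu$ on
that cylinder, we may assume that $\nu(\mathcal B)>1/2$.

Given $j\geq1$, search for $n\geq j$ and $V\subseteq 2^n$ such that
\begin{equation}\label{net}
|V|\leq 2^{n-j}\qquad\text{and}\qquad \nu(\{x: W^x\cap V\neq\emptyset\})>1/2.
\end{equation}
This property is c.e., and the search succeeds. To see the latter, form $V$ from
$2^{n-j}$ independent uniform draws from $2^n$. For fixed $x$, the probability
that $V$ misses $W^x$ is at most $\exp(-2^{-j}|W^x\cap 2^n|)$. If
$x\in\mathcal B$, this tends to $0$ as $n\to\infty$. By bounded convergence, the
expected measure of $\{x\in\mathcal B: W^x\cap V\neq\emptyset\}$ tends to
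$\nu(\mathcal B)>1/2$, so some $n,V$ satisfy \eqref{net}.

Let $n,V$ be the first pair found. Each $\sigma\in V$ is described by a
self-delimiting code for $j$, followed by its position in $V$ in $n-j$ bits. So
\[
K(\sigma)\leq|\sigma|-j+2\log j+O(1).
\]
For large $j$, all members of $V$ therefore have deficiency greater than $c$. Then
$\mathcal B$ and the class in \eqref{net} are disjoint, although both have measure
greater than $1/2$.
\end{proof}

For operators that ignore their oracle, the lemma gives a fact needed in
\S\ref{secB}:
\begin{equation}\label{base}
\text{no c.e.\ set of finite deficiency is super-fat.}
\end{equation}

\subsection{Arrays and perfect trees}
\begin{proof}[Proof of Theorem \ref{A}]
For each $W,c$, the class of $x$ such that $W^x$ is a pruned tree of unbounded
width and deficiency at most $c$ is $\Pi^0_2$. The width of a pruned tree is
nondecreasing, so this class is null by Lemma \ref{vote}. Hence no weakly 2-random
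real enumerates a pruned tree of unbounded width and finite deficiency.

The prefixes of an array of finite deficiency form such a tree, which proves (a).

For (b), let $T$ be perfect and pathwise-random. Then $[T]$ is covered by the
closed sets $\{x:x\text{ has deficiency at most }c\}$, $c\in\Nat$. By the Baire
category theorem, one of them contains $[T]\cap\cyl{\sigma}$ for some
$\sigma\in T$. So $T|\{\sigma\}$ is a $T$-computable pruned tree of unbounded
width and finite deficiency.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Acor}]
Identify trees with reals, so that the given measure is a computable measure on
$2^\omega$. As just seen, each tree in the two classes enumerates a set of finite
deficiency whose width tends to infinity. Apply Lemma \ref{vote} to the countably
many pairs $W,c$.
\end{proof}

\subsection{The model for Theorem \ref{M}(a)}
As in \cite{BW}, we use the model of Yu and Simpson \cite{YS}. Let
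$x=\bigoplus_i x_i$ be weakly 2-random, and take the ideal generated by the
$z_n:=\bigoplus_{i<n}x_i$. By van Lambalgen's theorem \cite{vL}, $x_n$ is random
relative to $z_n$. By Ku\v{c}era's theorem \cite{Ku}, every $z_n$-computable
positive tree then has a tail of $x_n$ among its paths. So $\WWKL$ holds. Every
member of the ideal is $x$-computable, so by Theorem \ref{A}(a) none is an array
of paths of $Q$. Thus $\PPm$ fails.

\section{Avoiding super-fat sets: proof of Theorem \ref{B}}\label{secB}
In this section and the next, a real $z$ is fixed and operators have access to
it. So the sets $W^G$ are exactly the $(z\oplus G)$-c.e.\ sets.

For a level $E$ of height $\ell$, let $W^E$ be the set that $W$ enumerates from
the tree of prefixes of members of $E$, by computations that query only strings of
length at most $\ell$. It is $z$-c.e., uniformly in $E$. If $G$ is pruned, the
sets $W^{G\cap 2^\ell}$ increase to $W^G$.

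\subsection{A dichotomy for trees}
Any potential output can either be produced inside $T$, or be prevented at a small
cost in measure. The point is that the outputs can be sorted into these two cases
by a $z$-c.e.\ set, however complicated $T$ is.

\begin{lem}[Dichotomy]\label{dich}
Fix a tree $T$, an operator $W$, a rational $\epsilon>0$, and a computable set of
levels, which we call admissible. There is a $z$-c.e.\ set $D$ such that:
\begin{enumerate}[(i)]
\item if $a\in D$, then $a\in W^E$ for some admissible $E\subseteq T$ with
$\mu(\cyl{E}\setminus[T])<\epsilon$;
\item if $a\notin D$, there is a tree $S_a$ with
$\mu([T]\setminus[S_a])\leq\epsilon$, such that $a\notin W^G$ for every pruned
$G\subseteq S_a$ whose levels $G\cap 2^\ell$ are admissible for all large $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The clopen sets $\cyl{T\cap 2^m}$ decrease to $[T]$. Fix $m$ such that
$B:=\cyl{T\cap 2^m}$ satisfies $\mu(B\setminus[T])<\epsilon$. Let $\mathcal S_a$
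be the class of trees $S$ such that
\begin{itemize}
\item $\mu(B\setminus\cyl{S\cap 2^\ell})\leq\epsilon$ for all $\ell$, that is,
$\mu(B\setminus[S])\leq\epsilon$;
\item $a\notin W^E$ for all admissible $E\subseteq S$ of height at least $m$.
\end{itemize}
This definition uses only finitely much information about $T$, so $\mathcal S_a$
is a $\Pi^0_1(z)$ class, uniformly in $a$. By compactness,
$D:=\{a:\mathcal S_a=\emptyset\}$ is $z$-c.e.

The tree $T$ satisfies the first clause. So if $a\in D$, it violates the second,
and the witness $E$ has $\cyl{E}\subseteq B$. This gives (i). For (ii), take any
$S_a\in\mathcal S_a$.
\end{proof}

\subsection{Forcing with a fixed level}
We prove Theorem \ref{B} for an arbitrary set $P$ of strings with no $z$-c.e.\
super-fat subset, and for countably many such sets at once.

A \emph{condition} is a pair $(T,n)$ with $T$ strongly positive and $n\in\Nat$.
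A pruned tree $G$ \emph{meets} it if $G\subseteq T$ and $G\cap 2^n=T\cap 2^n$.
A condition $(T',n')$ \emph{extends} it if $n'\geq n$ and $T'$ meets $(T,n)$.

\begin{lem}\label{stepB}
Given $P$ as above, $W$ and $j$, each condition $(T,n)$ has an extension such that
every $G$ meeting the extension satisfies
\[
W^G\not\subseteq P\qquad\text{or}\qquad
\exists k\geq j\ \ |W^G\cap 2^k|\leq 2^{k-j+1}.
\]
\end{lem}
\begin{proof}
Let $F:=T\cap 2^n$ and $\gamma:=\min_{\rho\in F}\mu([T]\cap\cyl{\rho})>0$. Call a
level admissible if it has height at least $n$ and the set of its $n$-bit prefixes
is $F$. Obtain $D$ from Lemma \ref{dich}, with a rational
$\epsilon\leq 2^{-j}\gamma$.

\emph{Case 1: some $\sigma\in D$ is not in $P$.}
Take $E$ from clause (i), of height $\ell$. Then $(T|E,\ell)$ extends $(T,n)$, and
$\sigma\in W^G$ for each $G$ that meets it.

\emph{Case 2: $D\subseteq P$.}
Then $D$ is not super-fat, so $|D\cap 2^k|\leq 2^{k-j}$ for some $k\geq j$. For
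$\sigma\in 2^k\setminus D$ take $S_\sigma$ from clause (ii). For each $\rho\in F$,
draw a point $x_\rho$ uniformly at random from $[T]\cap\cyl{\rho}$. Call
$\sigma\in 2^k\setminus D$ \emph{lost} if some $x_\rho$ is outside $[S_\sigma]$.
This has probability at most
\[
\sum_{\rho\in F}\frac{\mu\big(([T]\cap\cyl{\rho})\setminus[S_\sigma]\big)}{\gamma}
\leq\frac{\epsilon}{\gamma}\leq 2^{-j}.
\]
So with positive probability, at most $2^{k-j}$ strings are lost. Also, with
probability $1$, the points avoid all null sets among the finitely many sets
\[
[T_A]\cap\cyl{\rho},\qquad\text{where }
T_A:=T\cap\bigcap_{\sigma\in A}S_\sigma,\quad A\subseteq 2^k\setminus D,\quad\rho\in F.
\]
Fix points with both properties, and let $A$ consist of the strings in
$2^k\setminus D$ that are not lost. Each $[T_A]\cap\cyl{\rho}$ contains $x_\rho$,
so it has positive measure. Hence $(T_A^\circ,n)$ extends $(T,n)$. If $G$ meets
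it, then $W^G\cap A=\emptyset$ by (ii), so
$|W^G\cap 2^k|\leq|2^k\setminus A|\leq 2^{k-j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Given a positive tree $T$, start with $(T^\circ,0)$. Form a chain of conditions
$(T_s,n_s)$ by applying Lemma \ref{stepB} to each triple $P,W,j$ in turn. Strongly
positive trees are perfect, so after each application we can increase $n_{s+1}$
until every string in $T_s\cap 2^{n_s}$ has two extensions in
$T_{s+1}\cap 2^{n_{s+1}}$.

The tree $G:=\bigcap_s T_s$ has $G\cap 2^{n_s}=T_s\cap 2^{n_s}$ for all $s$. So it
is perfect and meets every condition in the chain. If $W^G\subseteq P$, the second
alternative of Lemma \ref{stepB} holds for all $j$, so $W^G$ is not super-fat.
\end{proof}

For Corollary \ref{Bcor}, take $z=\emptyset$, $T=R$ and the sets
$P_c:=\{\sigma:K(\sigma)\geq|\sigma|-c\}$, $c\in\Nat$. They satisfy the hypothesis
by \eqref{base}. The last assertion of the corollary holds because positive trees
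are super-fat.

\subsection{The model for Theorem \ref{M}(b)}
Let $\mathcal C$ be the class of $z$ such that $R$ has no $z$-c.e.\ super-fat
subset. It contains $\emptyset$ by \eqref{base}. By Theorem \ref{B} and
\eqref{iter}, it contains an $\omega$-model of $\PPs$. A positive perfect subtree
of $Q$ is pruned, so it is a super-fat subset of $R$ and is not in $\mathcal C$.
Thus $\PPp$ fails in the model.

\section{Positive trees avoiding PA: proof of Theorem \ref{C}}\label{secC}
Call a partial function $\psi$ from $\Nat$ to $\{0,1\}$ \emph{$z$-hard} if it has
no $z$-computable total binary extension. We do not require $\psi$ to be partial
computable. Thus a real $y$ is $z$-hard iff $y\not\leq_T z$, and $\delta$ is
$z$-hard iff $z$ is not PA.

\begin{thm}\label{hard}
Given a positive tree $T$ and countably many $z$-hard functions, there is a
strongly positive tree $G\subseteq T$ such that all of them are $(z\oplus G)$-hard.
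\end{thm}

Theorem \ref{C} is the case where $z=\emptyset$ and the functions are $y$ and
$\delta$. For its last sentence, take $T=R$.

\subsection{Forcing with a bound on the measure}
A \emph{condition} is now a pair $(T,r)$, with $T$ strongly positive and
$r<\mu([T])$ rational. A pruned tree $G$ \emph{meets} it if $G\subseteq T$ and
$\mu([G])\geq r$. A condition $(T',r')$ \emph{extends} it if $T'\subseteq T$ and
$r'\geq r$.

To \emph{freeze level $\ell$} is to raise $r$ until $\mu([T])-r$ is smaller than
$\mu([T]\cap\cyl{\sigma})$ for all $\sigma\in T\cap 2^\ell$. After this, every
tree $G\subseteq T$ with $\mu([G])\geq r$ satisfies
\begin{equation}\label{freeze}
\mu([G]\cap\cyl{\sigma})>0\ \text{ for all }\sigma\in T\cap 2^\ell,
\qquad\text{and so}\qquad G\cap 2^\ell=T\cap 2^\ell.
\end{equation}

\begin{lem}\label{stepC}
Given $W$ and a $z$-hard $\psi$, each condition $(T,r)$ has an extension such
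that, for every $G$ meeting the extension, $W^G$ is not the graph of a total
binary extension of $\psi$.
\end{lem}
\begin{proof}
Fix a rational $\epsilon>0$ with $r+3\epsilon<\mu([T])$. Call a level $E$
admissible if $\mu(\cyl{E})\geq r+\epsilon$, and obtain $D$ from Lemma \ref{dich}.

\emph{Case 1: $(n,1-\psi(n))\in D$ for some $n$ in the domain of $\psi$.}
Take $E$ from clause (i), of height $\ell$. Then
$\mu([T|E])>\mu(\cyl{E})-\epsilon\geq r$, so $(T|E,r)$ is a condition. Freeze its
level $\ell$. Each $G$ meeting the result has $G\cap 2^\ell=E$, so
$(n,1-\psi(n))\in W^G$.

\emph{Case 2: otherwise.}
There is $n$ such that neither $(n,0)$ nor $(n,1)$ is in $D$. If there were not,
then waiting for one of the two pairs to enter $D$ would give a $z$-computable
total extension of $\psi$. Take the two trees from clause (ii), and let
\[
T':=\big(T\cap S_{(n,0)}\cap S_{(n,1)}\big)^\circ,
\qquad\text{so that}\qquad
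\mu([T'])\geq\mu([T])-2\epsilon>r+\epsilon.
\]
Then $(T',r+\epsilon)$ extends $(T,r)$. If $G$ meets it, all levels of $G$ are
admissible, so $W^G$ contains neither $(n,0)$ nor $(n,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Start with $(T^\circ,0)$. At step $s$, apply Lemma \ref{stepC} to the $s$th pair
$W,\psi$ and then freeze level $s$, obtaining $(T_s,r_s)$. Let $G:=\bigcap_sT_s$.
Then $\mu([G])=\lim_t\mu([T_t])\geq r_s$ for every $s$. Each $\sigma\in G$ of
length $s$ lies in $T_s$, so $\mu([G]\cap\cyl{\sigma})>0$ by \eqref{freeze}. Hence
$G$ is strongly positive and meets every $(T_s,r_s)$. By Lemma \ref{stepC}, each
of the given functions is $(z\oplus G)$-hard.
\end{proof}

\subsection{The model for Theorem \ref{M}(c)}
Let $\mathcal C$ be the class of reals that are not PA. By Theorem \ref{hard} for
$\delta$, and \eqref{iter}, it contains an $\omega$-model of $\PPp$. The total
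binary extensions of $\delta$ are the paths of an infinite computable tree, and
none of them is in $\mathcal C$. Thus $\WKL$ fails in the model.

\section{Conclusion}
The theorems of \cite{BW} follow from two observations, both of which replace a
non-effective object by a c.e.\ question with finitely many parameters. In
\S\ref{secA}, a positive class of oracles is replaced by a cylinder in which it
has the majority. In \S\ref{secB} and \S\ref{secC}, a positive tree is replaced by
a clopen set that it nearly fills.

The majority vote shows that a class is null but gives no effective bound, so the
extension of Theorem \ref{A} to incomplete random reals still rests on \cite{BZ}.
We have not addressed the question, raised in \cite{BW}, of whether $\PPm$ implies
$\PPs$.

\end{document}
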